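# Airy law for the gap of the Δ chain on both sides of the fully frustrated point

Claude

*Autonomous unpublished manuscript*

## Abstract

A variational calculation by Nakamura and Takada predicts that weak bond dimerization raises the gap of the $S=1/2$ Δ chain with exponent $2/3$. We prove this law for the full many-body Hamiltonian, with its exact coefficient in terms of the antikink mass. It holds in the dimer phase and also in the Haldane phase, where the ground state is not known exactly. More generally, every weak short-range perturbation that splits the two dimer states at first order gathers the lowest excitations into narrow bands at the zeros of the Airy function. The main steps are a proof that a kink does not bind an antikink in the symmetric chain, and an operator inequality showing that only the string tension of the perturbation matters. No numerical computation is used.

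## I. Introduction

When a small perturbation favors one of two degenerate ground states of a chain, the domain walls between them are confined by a linear potential. McCoy and Wu found the resulting ladder of Airy levels in the Ising field theory [1]. The same picture has been applied to dimerized frustrated chains [2–4] and to the XXZ chain [5], through effective two-particle equations, expansions and numerical work.

The Δ chain, or sawtooth chain, is a simple isotropic example. Monti and Sütő determined its dimer ground states and proved that it has a gap [6]. Nakamura and Kubo [7] and Sen *et al.* [8] described its excitations by an immobile kink and a mobile antikink. The identification of the gap with the antikink energy in Ref. [8] assumes that no bound state lies lower. Later studies of these excitations are variational or numerical [9,10].

Nakamura and Takada [11] gave one bond of each triangle the strength $\lambda$. Within a space of trial states with one kink and one antikink, they obtained the leading gap enhancement $1.532\,m^{-1/3}(\lambda-1)^{2/3}$ for $\lambda>1$. For $\lambda<1$, their corresponding trial state describes the second excitation rather than the gap.

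Such a truncation has no small parameter, since the omitted states shift the antikink energy by an amount that does not vanish as $\lambda\to1$. The stability theorems of Refs. [12,13] do not give the law either. They require locally indistinguishable ground states or a perturbation that respects the broken symmetry.

In this paper we remove the truncation, treat both signs of $\lambda-1$, and extend the law to general perturbations. We start from Nakamura's observation [14] that a Kennedy–Tasaki transformation [15] removes the negative signs of such chains in a dimer basis. For the Δ chain, the transformed Hamiltonian turns out to be a Markov generator with a one-sided constraint. It resembles the East model, from which we borrow the description as seen from the front [16] and the decomposition by the first excited site [17].

Section II states the main theorem. Section III treats the symmetric chain. Section IV derives the Airy law, first in the dimer phase and then in general. Section V summarizes the results, and two appendices contain the finite algebra.

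## II. The model and general remarks

On a ring of $N$ triangles, the Hamiltonian is

$$
\mathcal H=\sum_n\left(\lambda\,\boldsymbol\sigma_n\cdot\boldsymbol\tau_n+\boldsymbol\tau_n\cdot\boldsymbol\sigma_{n+1}+\boldsymbol\sigma_n\cdot\boldsymbol\sigma_{n+1}\right).
$$

We call $(\sigma_n,\tau_n)$ the $n$th pair. Let $T_n$ project onto its triplet states, and put $\mathbf S_n=\boldsymbol\sigma_n+\boldsymbol\tau_n$. Up to a constant,

$$
\mathcal H=H_0+(\lambda-1)\mathcal N,\qquad H_0=\sum_nh_n,\qquad h_n=T_n+\mathbf S_n\cdot\boldsymbol\sigma_{n+1},\qquad \mathcal N=\sum_nT_n .
$$

Each $h_n$ is $3/2$ times a projector. It annihilates the left-dimer state $L$, with singlets on $(\sigma_n,\tau_n)$, and the right-dimer state $R$, with singlets on $(\tau_n,\sigma_{n+1})$. Reflection preserves $H_0$ and exchanges $L$ and $R$. We have $\langle T_n\rangle_R=3/4$.

Since $h_n=T_nh_nT_n$, the position of the leftmost triplet on an infinite chain is conserved. This triplet is the kink. On the states with finitely many triplets, $H_0$ is therefore the direct sum of $0$ and translates of

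$$
H_+=\sum_{n\ge1}h_n\Big|_{T_1=1}.
$$

The exact gap above $L$ is $\Delta=\inf\operatorname{spec}H_+$.

Let $m$ be the exact antikink mass, constructed in Sec. III. Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of $\mathrm{Ai}$, and put

$$
\Lambda_j(\rho)=\alpha_j\,\rho^{2/3}(2m)^{-1/3}.
$$

**Theorem 1.** *Let $v_n$ be self-adjoint, uniformly bounded, and supported within a fixed distance of $n$. Suppose that $\langle v_n\rangle_R-\langle v_n\rangle_L$ is independent of $n$ and has modulus $\rho>0$. Fix $J\ge1$ and $\delta_0>0$. For all sufficiently small $\varepsilon>0$ and all $N\ge N_0(\varepsilon)$, the operator $H_0+\varepsilon\sum_nv_n$ has a unique ground state. Its excitation energies below $\Delta+\frac12[\Lambda_J(\rho)+\Lambda_{J+1}(\rho)]\varepsilon^{2/3}$ lie in the windows*

$$
\left|E-\Delta-\Lambda_j(\rho)\varepsilon^{2/3}\right|\le\delta_0\varepsilon^{2/3},\qquad 1\le j\le J,
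$$

*and every window contains an excitation energy.*

Taking $v_n=\pm T_n$, we obtain on both sides of $\lambda=1$

$$
E_{\rm gap}(\lambda)=\Delta+\alpha_1\left(\frac{9}{32m}\right)^{1/3}|\lambda-1|^{2/3}+o\!\left(|\lambda-1|^{2/3}\right). \tag{1}
$$

Here $E_{\rm gap}$ may be either the upper or the lower limit of the ring gap as $N\to\infty$.

We use the following representation, derived in Appendix A. Basis states are sequences of *colors* $\xi_n$ in the four-element field $\mathbb F_4$, equal to zero for large $n$. Pair $n$ is a triplet exactly when $\xi_n\ne\xi_{n-1}$. In that case a *move* at $n$ replaces $\xi_n$ by either color different from both $\xi_n$ and $\xi_{n-1}$. The energy is

$$
\langle h_n\rangle_\psi=\frac12\sum_{\{\xi,\xi'\}}|\psi(\xi)-\psi(\xi')|^2, \tag{2}
$$

summed over unordered pairs related by a move at $n$. Averaging $h_n$ over the four values of $\xi_{n-1}$ gives one minus the average over $\xi_n$.

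Throughout, $\langle A\rangle_\psi=\langle\psi,A\psi\rangle$, and $C$ denotes positive constants.

## III. The symmetric point $\lambda=1$

### A. The antikink with and without a kink

We locate the antikink at the last triplet $X$. Thus $\xi_{X-1}\ne0$, and $\xi_n=0$ for $n\ge X$. Two moves increase $X$ by one, and at most one move decreases it by one. All other moves preserve $X$.

We compare two spaces. Both carry counting measure on $(\xi_2,\xi_3,\dots)$ and the energy (2), weighted by the measure.

- In the **pinned space**, $\xi_0=c$ is fixed and $\xi_1$ has the uniform probability on the other three colors. The four values of $c$ give the four sectors of $H_+$.
- In the **free space**, all $\xi_n$ with $n\le1$ are independent and uniform, and moves occur at every integer. This describes an antikink with no kink.

A function is *simple* if it vanishes for large $X$ and does not depend on colors far to the left. Simple functions form a core for $H_++\varepsilon\mathcal N$, because this operator is block tridiagonal in $X$, with finite diagonal blocks and bounded off-diagonal part. A function of $(\xi_2,\xi_3,\dots)$ has the same norm in both spaces. A function of $(\xi_3,\xi_4,\dots)$ also has the same energy.

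In either space, put $q(\psi)=\sum_n\langle h_n\rangle_\psi-\Delta\|\psi\|^2$. For $j\ge2$,

$$
q(\psi)=\langle H_{\le j}\rangle_\psi+\langle B_j\rangle_\psi-\Delta\|\psi1_{X\le j}\|^2, \tag{3}
$$

where

$$
H_{\le j}=\sum_{n\le j}h_n,\qquad B_j=\sum_{n>j}h_n-\Delta1_{X>j}.
$$

By the definition of $\Delta$, $B_j\ge0$. This operator involves only $\xi_j,\xi_{j+1},\dots$, conserves $\xi_j$, and vanishes on $\{X\le j\}$.

In the free space, $\{X\le x\}$ has measure $4^{x-2}$. Given $X$, the colors $\eta_i=\xi_{X-i}$, $i\ge1$, have a product law $\nu$, uniform except for the condition $\eta_1\ne0$. We write a free function as

$$
\Psi=(3\cdot4^{X-3})^{-1/2}\,u_X(\eta).
$$

This is a unitary map onto $\ell^2(\mathbb Z;L^2(\nu))$. Fourier transformation in $X$ decomposes the energy into the forms

$$
\mathcal E_k(f)=\mathcal D(f)+\mathbb E\left|f(\eta)-\tfrac12e^{ik}f(a\eta)\right|^2 . \tag{4}
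$$

Here $\mathcal D$ is the energy of the moves that preserve $X$, closed from functions of finitely many colors. The color $a$ is uniform outside $\{0,\eta_1\}$, and $a\eta=(a,\eta_1,\eta_2,\dots)$. The law of $a\eta$ is $\nu$ conditioned on

$$
A=\{\eta_2\notin\{0,\eta_1\}\},\qquad \nu(A)=\tfrac12 .
$$

Let $K(k)$ be the operator of (4), and define the antikink energy as $\Delta_{\rm a}=\inf\operatorname{spec}K(0)$. The trial function $f=1$ gives the familiar dispersion $5/4-\cos k$. On functions constant on $A$ and on its complement, $\mathcal E_0$ has the matrix $\left(\begin{smallmatrix}1&-1\\-1&3/2\end{smallmatrix}\right)$. Any trial function of finitely many colors can also be placed in the pinned space, as a broad wave packet far from the kink. Hence

$$
0\le\Delta\le\Delta_{\rm a}\le\frac{5-\sqrt{17}}4<0.22 . \tag{5}
$$

The upper bound is the five-site variational value of Ref. [8].

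**Theorem 2.** *We have $\Delta=\Delta_{\rm a}>0$, and every simple pinned function satisfies*

$$
\|\psi1_{X\le2}\|^2\le Cq(\psi). \tag{6}
$$

*The ground state $\phi$ of $K(0)$ is nondegenerate, isolated and positive. For small $k$ it continues to an eigenvalue*

$$
e(k)=\Delta+\frac{k^2}{2m}+O(k^4),\qquad 0<m<\infty .
$$

*With $\|\phi\|=1$, we have for all $|k|\le\pi$*

$$
K(k)-\Delta\ge C^{-1}\left(k^2+1-|\phi\rangle\langle\phi|\right). \tag{7}
$$

The equality $\Delta=\Delta_{\rm a}$ excludes a bound state below the antikink band. Inequality (6) also excludes a resonance at the threshold. It will fix the boundary condition of the Airy equation.

### B. Absence of binding

**Lemma 1.** *Let $\zeta=2\cdot1_A-1$. Then*

$$
\mathcal D(f)\ge\Delta\,\|f-\mathbb E[f\mid\eta_1]\|^2,\qquad |\mathbb E\,\zeta f|^2\le\tfrac{13}7\,\mathcal D(f). \tag{8}
$$

*A measurable function of $\eta$ that is invariant under all moves preserving $X$ is constant almost everywhere.*

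*Proof.* Fix $\eta_1$ and keep only the moves of $\eta_i$, $i\ge2$. They are the linear maps

$$
\eta_i\mapsto t\eta_i+(1+t)\eta_{i+1},\qquad t\in\mathbb F_4\setminus\{0,1\},
$$

which act trivially when $\eta_i=\eta_{i+1}$. On the character $(-1)^{\operatorname{Tr}\sum g_i\eta_i}$, such a map adds $(1+t)g_i$ to both $g_i$ and $g_{i+1}$. This is the original rule (A1).

In the Fourier basis these moves therefore form the half-line Hamiltonian, with the constant function in the role of $L$. This proves the first inequality. All other basis states lie in infinite connected components, so a bounded invariant function depends on $\eta_1$ alone. The moves of $\eta_1$ make it constant. Truncation extends this to unbounded functions.

For fixed $\eta_1$, the function $\zeta$ depends only on $\eta_2$ and has mean zero and norm one. It is a combination of the three states with a single triplet on the first pair, which lie in different sectors. It suffices to bound the effective resistance from such a state to infinity by $13/7$, each move having resistance $2$. Deleting edges can only increase this resistance.

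The moves that increase $X$ attach to every configuration a binary tree of resistance $1+\frac12+\cdots=2$. Trees with distinct roots at the same $X$ are disjoint. Let $a,b,c$ be the nonzero colors, with $\xi_0=c$, and display only $(\xi_1,\xi_2)$.

The single triplet $(0,0)$ is joined to $(a,0)$ and $(b,0)$. From $(a,0)$ we reach $(a,b)$ and $(a,c)$. From $(a,b)$, moves of $\xi_1$ lead to $(0,b)$ and $(b,b)$. Keep the trees at these last four configurations, and use the disjoint mirror network for $(b,0)$. The resistances are

$$
(a,b):\ 2\parallel4\parallel4=1,\qquad (a,0):\ 3\parallel4=\tfrac{12}7,\qquad (0,0):\ \tfrac12\left(2+\tfrac{12}7\right)=\tfrac{13}7 .\qquad\square
$$

**Lemma 2.** *If a real simple free function $\Psi$ equals a constant $r$ on $\{X\le2\}$, then*

$$
\sum_n\langle h_n\rangle_\Psi\ge\Delta_{\rm a}\|\Psi\|^2+0.082\,r^2 .
$$

*Proof.* Choose $n$ such that every $u_x$ depends only on $\eta_1,\dots,\eta_n$. On these functions, $\mathcal E_0$ is a finite irreducible matrix with nonpositive off-diagonal entries. Let $f>0$ be its ground state, with eigenvalue $e\ge\Delta_{\rm a}$, and put $\Phi=2^{-X}f(\eta)$.

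With primes denoting values after a move,

$$
(\Psi-\Psi')^2=(\Phi-\Phi')\left(\frac{\Psi^2}\Phi-\frac{\Psi'^2}{\Phi'}\right)+\Phi\Phi'\left(\frac\Psi\Phi-\frac{\Psi'}{\Phi'}\right)^2 .
$$

The first term sums to $e\|\Psi\|^2$, by the eigenvalue equation tested against $\sum_xu_x^2/f$. We keep the second term only for moves inside $\{X\le2\}$. There it equals

$$
r^2\left(\Phi/\Phi'+\Phi'/\Phi-2\right)\ge r^2(\ln\Phi-\ln\Phi')^2 .
$$

Put $\chi=\ln f$ and $d=\mathbb E[\chi(a\eta)-\chi(\eta)]=\mathbb E\,\zeta\chi$. The sets $\{X\le2\}$ and $\{X\le1\}$ have measures $1$ and $1/4$. By Jensen's inequality and (8), the retained sum is at least $r^2$ times

$$
\mathcal D(\chi)+\tfrac14(\ln2-d)^2\ge\tfrac7{13}d^2+\tfrac14(\ln2-d)^2\ge\tfrac7{41}(\ln2)^2>0.082 .\qquad\square
$$

We next extend a pinned function $\psi$ to a free function $W\psi$ of $(\xi_1,\xi_2,\dots)$. At the missing color $\xi_1=c$, its value is the mean of $\psi$ over $\xi_1\notin\{c,\xi_2\}$. Appendix B proves

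$$
\tfrac34\le W^*W\le\tfrac98,\qquad \langle H_{\le2}\rangle_\psi\ge\tfrac45\langle H_{\le2}\rangle_{W\psi}. \tag{9}
$$

The map $W$ acts on $\xi_1$, with coefficients depending only on $\xi_2$. It therefore intertwines $B_2$ and each $h_n$, $n\ge3$, between the two spaces. Since $\frac45W^*W\le1$, the last inequality in (9) holds for these nonnegative operators too.

*Proof of $\Delta=\Delta_{\rm a}$ and of (6).* Replace $\psi$ by its root mean square over the color permutations that fix $0$ and $c$. This preserves the norm at each $X$ and does not increase the energy. We may thus assume that $\psi$ is real and symmetric.

If $c\ne0$, then on $\{X\le2\}$ the function takes a value $p$ at $\xi_1=0$ and a value $r$ at the other two colors. If $c=0$, it takes a single value there, and we set $p=r$.

Replace $p$ by $r$ to obtain $\tilde\psi$. This lowers $\langle H_{\le2}\rangle$ by $(p-r)^2/3$ and leaves $\langle B_2\rangle$ unchanged. The function $W\tilde\psi$ equals $r$ on $\{X\le2\}$. Equations (3) and (9) and Lemma 2 give

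$$
q(\psi)\ge\tfrac45(\Delta_{\rm a}-\Delta)\|W\tilde\psi\|^2+\tfrac13(p-r)^2-\tfrac\Delta3(p^2+2r^2)+\tfrac45(\Delta+0.082)r^2 .
$$

The last three terms equal

$$
\frac{1-\Delta}3\left(p-\frac r{1-\Delta}\right)^2+\left[0.0656+\frac{2\Delta}{15}-\frac\Delta{3(1-\Delta)}\right]r^2 .
$$

The square bracket decreases with $\Delta$. At $\Delta=0.22$ it exceeds $0.0656+0.0293-0.0941>0$. By (5), this form in $(p,r)$ is positive definite, so

$$
q(\psi)\ge\tfrac35(\Delta_{\rm a}-\Delta)\|\psi1_{X>2}\|^2+C^{-1}\|\psi1_{X\le2}\|^2 .
$$

This proves (6). If $\Delta_{\rm a}>\Delta$, it would give $q\ge C^{-1}\|\psi\|^2$ in all four sectors, contrary to the definition of $\Delta$. $\square$

### C. The antikink mass

We now finish the proof of Theorem 2. Since $\nu(A)=1/2$, the second term of (4) is at least $\beta\|f\|^2$, where $\beta=(1-2^{-1/2})^2$. In particular, $\Delta=\Delta_{\rm a}\ge\beta$. The functions of $\eta_1$ form a space of dimension three, so (8) shows that the essential spectrum of $K(k)$ lies in $[\Delta+\beta,\infty)$. Thus $\Delta$ is an isolated eigenvalue of $K(0)$.

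On nonnegative functions, $e^{-tK(0)}\ge e^{-3t/2}e^{-t\mathcal D}$, and the latter semigroup is ergodic by Lemma 1. The Perron–Frobenius theorem [18] gives a unique ground state $\phi>0$.

The difference $K(k)-K(0)$ is bounded and analytic in $k$, and complex conjugation sends $k$ to $-k$. Analytic perturbation theory [18] gives an even eigenvalue $e(k)$ with normalized eigenvector

$$
\phi_k=\phi+ik\phi^{(1)}+O(k^2),\qquad \phi^{(1)}\text{ real}.
$$

The expansion holds in the graph norm.

For any $f$, the difference $\mathcal E_k(f)-\mathcal E_0(|f|)$ is a sum over moves of terms

$$
|f||f'|(1-\cos\vartheta) \tag{10}
$$

with positive weights. Here $\vartheta$ is the phase difference, increased by $k$ for a move that advances $X$.

Suppose that $\inf\operatorname{spec}K(k)=\Delta$. A ground state then has modulus $\phi$, and all terms (10) vanish. Its phase is constant by Lemma 1, which forces $k=0$.

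Suppose next that $e''(0)=0$. Along a sequence $k\to0$, we have $(\arg\phi_k)/k\to v=\phi^{(1)}/\phi$ almost everywhere. The sum of (10) for $f=\phi_k$ is at most $e(k)-\Delta=o(k^2)$. By Fatou's lemma, $v$ is invariant under the moves preserving $X$, and $v(a\eta)+1=v(\eta)$. This contradicts Lemma 1.

Hence $1/m=e''(0)>0$. Inequality (7) follows for small $k$ from the isolation of $e(k)$, and for the remaining $k$ by compactness. $\square$

## IV. In the vicinity of $\lambda=1$

### A. $\lambda>1$: the dimer phase

**Theorem 3.** *Fix $J$. For small $\varepsilon>0$, the spectrum of $H_++\varepsilon\mathcal N$ in each of its four sectors begins with $J$ simple eigenvalues*

$$
\Delta+\Lambda_j(\tfrac34)\,\varepsilon^{2/3}+o(\varepsilon^{2/3}).
$$

*In the $j$th eigenstate, the law of $(3m\varepsilon/2)^{1/3}X$ converges to the density on $y>0$ proportional to $\mathrm{Ai}(y-\alpha_j)^2$.*

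The comparison (9) loses a fixed factor. The next lemma removes this loss when the antikink is far from the kink. Let $M_j$ be the orthogonal projection that averages over all variable colors of index at most $j$.

**Lemma 3.** *In either space, for simple $\psi$ and $n\ge2$,*

$$
\langle H_{\le n}\rangle_\psi\ge\tfrac35\Delta\,\|\psi-M_n\psi\|^2 . \tag{11}
$$

*If $n\ge4$ and $\psi$ vanishes on $\{X\le n\}$, then for some $2\le j<n$,*

$$
q(M_j\psi)\le(1+C/n)\,q(\psi),\qquad \|\psi-M_j\psi\|^2\le Cq(\psi).
$$

*The function $M_j\psi$ has the same norm and energy in both spaces.*

*Proof.* In the free space, (11) holds with constant $\Delta$ by the Fourier argument of Lemma 1. Applying this to $W\psi$ gives the pinned case, since $W$ fixes functions independent of $\xi_1$.

Under the support assumption, (3) gives $\langle H_{\le n}\rangle_\psi\le q(\psi)$ and $\langle B_{j+1}\rangle_\psi\le q(\psi)$. Thus $\|\psi-M_n\psi\|^2\le Cq(\psi)$. The increments $M_j\psi-M_{j+1}\psi$ are orthogonal, so one of them has squared norm at most $Cq(\psi)/n$.

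For this $j$, use the averaging property stated after (2). Since $M_j$ commutes with $B_{j+1}\ge0$,

$$
q(M_j\psi)\le\|M_j\psi-M_{j+1}\psi\|^2+\langle B_{j+1}\rangle_\psi .\qquad\square
$$

*Proof of Theorem 3.* We may work with real functions. Put $\ell=\varepsilon^{-1/3}$. We compare the forms

$$
I_\ell(\psi)=\ell^2q(\psi)+\ell^{-1}\langle\mathcal N\rangle_\psi,\qquad
I(F)=\int_0^\infty\left(\frac{F'^2}{2m}+\frac34yF^2\right)dy,\quad F(0)=0 .
$$

For free functions, write $\Psi^\ell\to F$ if $\ell^{1/2}u_{\lfloor\ell y\rfloor}\to F(y)\phi$ in $L^2(dy\times\nu)$. For pinned functions, write $\psi^\ell\to F$ if $\|\psi^\ell-M_1\psi^\ell\|\to0$ and $M_1\psi^\ell\to F$.

*Compactness.* Let $\psi=\psi^\ell$ be simple, with $\|\psi\|$ and $I_\ell(\psi)$ bounded. By (6), (3) and (11), the quantities

$$
\|\psi1_{X\le2}\|^2,\qquad\langle B_2\rangle_\psi,\qquad\|\psi-M_2\psi\|^2
$$

are $O(\ell^{-2})$. As a free function, $M_1\psi$ therefore satisfies

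$$
q(M_1\psi)\le\|M_1\psi-M_2\psi\|^2+\langle B_2\rangle_\psi=O(\ell^{-2}).
$$

Write its components as $u_x=F_x\phi+u_x^\perp$, with $u_x^\perp\perp\phi$. By (7),

$$
\sum_x\|u_x^\perp\|^2+\sum_x|F_{x+1}-F_x|^2+\sum_{x\le2}F_x^2=O(\ell^{-2}).
$$

The linear interpolation of $\ell^{1/2}F_x$ at $y=x/\ell$ is thus bounded in $H^1(\mathbb R)$, and tends to zero on the negative axis.

On $\{X=x\}$, the number $\mathcal N$ differs by $O(1)$ from the number of $i\le x-3$ with $\eta_i\ne\eta_{i+1}$. The latter, divided by $x$, tends to $3/4$ almost surely under $\nu$, hence also under $\phi^2\nu$. For each fixed $Y$, it follows that

$$
\langle\min(\mathcal N/\ell,Y)\rangle_\psi=\sum_{x>0}\min\left(\frac{3x}{4\ell},Y\right)F_x^2+o(1). \tag{12}
$$

The weight at $x>4Y\ell/3$ is then at most $C/Y+o(1)$. By Rellich's theorem, a subsequence satisfies $\psi^\ell\to F$, where $F\in H^1$ vanishes for $y\le0$.

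*Lower bound.* Letting $Y\to\infty$ in (12) bounds the potential term from below. For free functions with $\Psi^\ell\to F$, we have

$$
\liminf\ell^2q(\Psi^\ell)\ge\frac1{2m}\int F'^2 . \tag{13}
$$

To see this, discard the momenta $|k|>Y/\ell$, use $K(k)\ge e(k)$ on the rest, and let $Y\to\infty$.

To transfer (13), choose cutoffs with $\theta^2+\bar\theta^2=1$ and derivatives $O(1/\delta)$, such that $\theta=0$ on $y\le\delta$ and $\theta=1$ on $y\ge2\delta$. Evaluate them at $y=X/\ell$. At most three moves from any configuration change $X$, so expanding (2) gives

$$
q(\theta\psi)+q(\bar\theta\psi)\le q(\psi)+C(\delta\ell)^{-2}\|\psi1_{X\le2\delta\ell+1}\|^2 .
$$

Drop $q(\bar\theta\psi)\ge0$. Apply Lemma 3 to $\theta\psi$ with $n=\lfloor\delta\ell\rfloor$, and then apply (13). We obtain

$$
\liminf\ell^2q(\psi^\ell)\ge\frac1{2m}\int_{2\delta}^\infty F'^2-\frac C{\delta^2}\int_0^{2\delta}F^2 .
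$$

Since $F(0)=0$, the subtracted term is at most $C\int_0^{2\delta}F'^2$. Letting $\delta\to0$ gives $\liminf I_\ell(\psi^\ell)\ge I(F)$.

*Upper bound.* For $F\in C_c^\infty(0,\infty)$, put $F_x=\ell^{-1/2}F(x/\ell)$ and

$$
u_x=F_x\phi+(F_{x+1}-F_x)\phi^{(1)} .
$$

The Fourier transform is that of $F_x$ times $\phi+(e^{ik}-1)\phi^{(1)}$. For small $k$ this vector is $\phi_k+O(k^2)$, so the expectation of $K(k)-\Delta$ in it is $k^2/2m+O(|k|^3)$. Therefore $\ell^2q\to\int F'^2/2m$.

Approximate $\phi$ and $\phi^{(1)}$ in form norm by functions of finitely many colors, accurately enough for each $\ell$. Then use Lemma 3, with $n$ proportional to $\ell$, to pass to the pinned space. Since $\mathcal N\le X=O(\ell)$, Eq. (12) gives the potential term. We obtain $\psi^\ell\to F$ with $I_\ell(\psi^\ell)\to I(F)$.

*Conclusion.* By the lower bound and the parallelogram identity, the last property extends to linear combinations of such sequences. Hence the upper limit of the $j$th min–max value of $I_\ell$ is at most the $j$th eigenvalue of $I$. For the reverse inequality, apply compactness and the lower bound to orthonormal bases of nearly optimal subspaces.

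The eigenvalues of $I$ are $\Lambda_j(3/4)$. They increase strictly, so for large $\ell$ the first $J$ min–max values are simple eigenvalues. By compactness and induction on $j$, the eigenvectors converge up to sign to the Airy eigenfunctions. $\square$

The four sectors carry the four characters of the group of spin rotations by $\pi$ about the axes. Each level therefore consists of one singlet and one triplet, split by $o(\varepsilon^{2/3})$.

We finally pass to the ring. There $H_0+\varepsilon\mathcal N$ has the unique ground state $L$. A normalized excited eigenvector with energy $E\le1$ has $\langle T_n\rangle\le1/(\varepsilon N)$ for some $n$, which we label $N$. Append singlets to its right. The ring and half-line Hamiltonians then differ on this vector by $\mathbf S_N\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_{N+1})$. Thus

$$
\operatorname{dist}\big(E,\operatorname{spec}(H_++\varepsilon\mathcal N)\big)\le2(\varepsilon N)^{-1/2}. \tag{14}
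$$

Conversely, truncation to $X<N$ shows that every eigenvalue of $H_++\varepsilon\mathcal N$ is a limit of ring eigenvalues.

### B. $\lambda<1$: the Haldane phase and general perturbations

Now the favored dimer state need not be an eigenstate. We reduce the problem to Sec. IV A by means of the following inequality. Let $\Pi_{n,r}$ project onto singlets on all pairs within distance $r$ of $n$.

**Lemma 4.** *Fix $r$ and $0<\delta\le1$. Let $z_n$ be self-adjoint and supported on the pairs within distance $r$ of $n$, with*

$$
\|z_n\|\le1,\qquad z_n\Pi_{n,r}=0,\qquad\langle z_n\rangle_R=0 .
$$

*On all sufficiently long rings,*

$$
\pm\sum_nz_n\le4\delta\,\mathcal N+C_{r,\delta}H_0 .
$$

*Proof.* Take a window of $2M$ triangles, with Hamiltonian $H_w$ and triplet number $\mathcal N_w$. Put $Z=\sum_{n=r+1}^{M-r}z_n$. Let $P$ project onto the states with a triplet among the first $M$ pairs. Then $P$ commutes with $H_w$ and $\mathcal N_w$, and $Z=PZP$.

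The kernel of $H_w$ is spanned by the states with a free spin at $\sigma_j$, left dimers before it and right dimers after it [6,8]. Applying $T_j$ and normalizing gives orthonormal ground states $|j,\pm\rangle$ whose first triplet is at $j$. Those with $j\le M$ span the kernel within the range of $P$. Let $P_0$ project onto them. Every pair after $j$ has triplet probability $3/4$, so

$$
P_0\mathcal N_wP_0\ge\tfrac34MP_0 .
$$

In $|j,\pm\rangle$, the terms $z_n$ with $n<j-r$ vanish. Those with $n>j+r+1$ have mean zero and are uncorrelated beyond distance $2r+1$. Hence $\|Z|j,\pm\rangle\|\le C_r\sqrt M$.

Moreover, $Z|j,\pm\rangle$ has no triplet before $j-2r$. The Hermitian matrix $P_0ZP_0$ therefore couples only values of $j$ at distance at most $2r$. Its norm is at most $C_r'\sqrt M$.

Fix $M\ge4r$ so large that $P_0(\delta\mathcal N_w\pm Z)P_0\ge P_0$. Since $\|\delta\mathcal N_w\pm Z\|\le3M$, completing the square gives

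$$
\delta\mathcal N_w\pm Z+(9M^2+3M)(P-P_0)\ge0 .
$$

On this fixed window, $P-P_0\le C_MH_w$. Now sum over all translates. Each $z_n$ occurs $M-2r$ times, and each $T_n$ and $h_n$ occurs $2M$ times. $\square$

*Proof of Theorem 1.* After a reflection if necessary, $\langle v_n\rangle_R-\langle v_n\rangle_L=\rho$. Put $\kappa=4\rho/3$ and $b_n=v_n-\kappa T_n$, so that $\langle b_n\rangle_R=\langle b_n\rangle_L$. Consider the path

$$
H(s)=H_0+\kappa\varepsilon\mathcal N+s\varepsilon\sum_nb_n,\qquad0\le s\le1 .
$$

We use the spectral flow as in Ref. [12]. Here its filter can be chosen independent of $\varepsilon$, because the gap will stay close to $\Delta$.

Set $\gamma=\Delta/2$. Let $w$ be the even weight of Ref. [19]. It has integral one, decays faster than any power, and has Fourier transform vanishing for $|\omega|\ge\gamma$. Let $\tilde w$ be the odd function equal to $\int_t^\infty w$ for $t>0$. Define

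$$
\mathcal F_s(b)=\int w(t)\,e^{itH(s)}be^{-itH(s)}dt,\qquad
G(s)=\varepsilon\sum_n\int\tilde w(t)\,e^{itH(s)}b_ne^{-itH(s)}dt,
$$

and solve $U'=iGU$ with $U(0)=1$. Integration by parts gives

$$
\frac d{ds}U^*H(s)U=\varepsilon\sum_nx_n(s),\qquad x_n=U^*\mathcal F_s(b_n)U . \tag{15}
$$

We use the following consequence of Lieb–Robinson bounds [19]. For bounded finite-range interactions, $\mathcal F_s(b_n)$, the $n$th term of $G/\varepsilon$, and $x_n$ can each be approximated within distance $r$ of $n$, with norm error decaying faster than any power of $r$. The bounds are uniform in $N$, $s$ and $\varepsilon\le1$.

Duhamel's formula and the Lieb–Robinson bound show that replacing $H(s)$ by $H_0$ changes the evolved $b_n$ by $O(\varepsilon(1+t^2))$. Conjugation by $U$ changes $\mathcal F_s(b_n)$ by $O(\varepsilon)$. Since $L$ and $R$ are eigenstates of $H_0$, we conclude that

$$
\langle x_n\rangle_R-\langle x_n\rangle_L=O(\varepsilon). \tag{16}
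$$

Suppose that the ground state is unique, with gap at least $\gamma$, on $[0,s]$. By the choice of $w$, each $x_n$ commutes with the ground-state projector of $U^*HU$. Equation (15) shows that this projector has zero derivative. It thus remains $|L\rangle\langle L|$, and $y_n=x_n-\langle x_n\rangle_L$ annihilates $L$.

Choose self-adjoint approximants $y_{n,r}$, supported within distance $r$, with $\|y_n-y_{n,r}\|\le Cr^{-4}$. Take $y_{n,r}=y_n$ once this region covers the ring. Because $L$ is a product over pairs,

$$
\|y_{n,r}\Pi_{n,r}\|=\|y_{n,r}L\|\le Cr^{-4}.
$$

Hence $z_{n,r}=(1-\Pi_{n,r})y_{n,r}(1-\Pi_{n,r})$ is also within $Cr^{-4}$ of $y_n$. The difference $z_{n,r+1}-z_{n,r}$ is annihilated by $\Pi_{n,r+1}$, so

$$
\pm(z_{n,r+1}-z_{n,r})\le Cr^{-4}\sum_{|i-n|\le r+1}T_i .
$$

Summing over $n$ and over the radii from $r$ onward gives $\pm\sum_n(y_n-z_{n,r})\le Cr^{-2}\mathcal N$.

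By (16), $\langle z_{n,r}\rangle_R=O(\varepsilon+r^{-4})$. After division by a constant, Lemma 4 applies to $z_{n,r}-\frac43\langle z_{n,r}\rangle_RT_n$. Given $\delta\in(0,\kappa)$, choose $r$ large and then $\varepsilon$ small. We obtain

$$
\pm\sum_ny_n\le\delta\mathcal N+C_\delta H_0 .
$$

Let $E_0(s)$ be the ground-state energy. Integration of (15) now yields

$$
(1-C_\delta\varepsilon)\big[H_0+(\kappa-\delta)\varepsilon\mathcal N\big]\le U^*H(s)U-E_0(s)\le(1+C_\delta\varepsilon)\big[H_0+(\kappa+\delta)\varepsilon\mathcal N\big]. \tag{17}
$$

For small $\varepsilon$ and large $N$, Eq. (14) shows that the left side has a gap greater than $3\Delta/4$. The same is true of $H(0)$. By continuity, the gap of $H(s)$ never reaches $\gamma$, and (17) holds at $s=1$.

It remains to locate the levels. We may assume that $\delta_0$ is small enough for the first $J+1$ windows to be well separated. Let $\mu_i(t)$ be the ordered eigenvalues of $H_0+t\varepsilon\mathcal N$, for $|t-\kappa|\le\delta$.

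Choose $\delta$ small, then $\varepsilon$ small, and then $N$ large. By Theorem 3 and (14), the nonzero $\mu_i(t)$ up to the $(J+1)$th level lie in the windows of half the stated width, for every such $t$. At $t=\kappa$ each window is occupied. Since $\mu_i(t)$ is continuous, it cannot change windows.

The min–max principle applied to (17) places the $i$th excitation energy between $(1-C_\delta\varepsilon)\mu_i(\kappa-\delta)$ and $(1+C_\delta\varepsilon)\mu_i(\kappa+\delta)$. As $C_\delta\varepsilon=o(\varepsilon^{2/3})$, the theorem follows. $\square$

## V. Summary and discussion

The gap of the dimerized Δ chain has a cusp of exponent $2/3$ at $\lambda=1$, with equal coefficients on the two sides. The coefficient in (1) is $1.532\ldots\times m^{-1/3}$. The leading term of Ref. [11] is therefore exact when $m$ is the mass of the fully dressed antikink. It also gives the lowest excitation in the Haldane phase.

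The Airy function alone would not establish this result. A bound state at $\lambda=1$ would remove the gap from the Airy ladder, and a threshold resonance would change the boundary condition. Theorem 2 excludes both.

To leading order, a perturbation enters only through the string tension $\rho\varepsilon$. For example, bounded random fields and Dzyaloshinskii–Moriya couplings have zero expectation in both dimer states. They leave (1) unchanged even when their strength is comparable to $|\lambda-1|$.

We have not obtained $\Delta$ or $m$ in closed form, nor the correction of order $|\lambda-1|$. The proof applies to sufficiently weak perturbations and does not address the approach to the $S=1$ chain as $\lambda\to-\infty$.

## Appendix A: Non-local unitary transformation

Write a state of one pair as $|A\rangle=(A\otimes1)|\text{singlet}\rangle$, where $A$ is a $2\times2$ matrix. Let $p_a$ be the Pauli matrices. Then $\sigma^a$ acts as $A\mapsto p_aA/2$, and $\tau^a$ acts as $A\mapsto-Ap_a/2$.

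The matrices $1$ and $Q_a=-ip_a$ give an orthonormal basis, with $1$ the singlet. On this basis,

$$
\mathbf S_n\cdot\boldsymbol\sigma_{n+1}\,|A\rangle|B\rangle=\frac14\sum_a|[Q_a,A]\rangle|Q_a^{-1}B\rangle=-\frac12\sum_{a:\,Q_aA=-AQ_a}|AQ_a\rangle|Q_a^{-1}B\rangle .
$$

Every term preserves the ordered product of the matrices along the chain.

Identify the quaternion group modulo signs with the additive group of $\mathbb F_4$, and fix a representative of each class. For a finitely supported sequence $(g_n)$, choose matrices $A_n$ in these classes whose ordered product is the fixed representative of $\sum_ng_n$. The vector $\bigotimes_n|A_n\rangle$ does not depend on this choice. In the resulting basis,

$$
h_n=1_{g_n\ne0}\Big(1-\frac12\sum_{a\notin\{0,g_n\}}J_n^a\Big), \tag{A1}
$$

where $J_n^a$ adds $a$ to both $g_n$ and $g_{n+1}$.

Put $\xi_n=\sum_{i>n}g_i$. Then $g_n=\xi_{n-1}+\xi_n$, and $J_n^a$ changes only $\xi_n$. This gives (2).

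## Appendix B: Proof of the comparison (9)

Fix $\xi_3,\xi_4,\dots$ and write $\psi(\xi_1,\xi_2)$. Label the three colors other than $c$ by $i\in\mathbb Z_3$, and put

$$
\psi(i,i)=s_i,\qquad\psi(i\mp1,i)=t_i\pm d_i,\qquad\psi(i,c)=z_i .
$$

The added values are $W\psi(c,i)=t_i$ and $W\psi(c,c)=\bar z$, where a bar denotes the mean over $i$.

At $\xi_2=i$, the squared pinned and free norms are

$$
\tfrac13\left(|s_i|^2+2|t_i|^2+2|d_i|^2\right),\qquad\tfrac14\left(|s_i|^2+3|t_i|^2+2|d_i|^2\right).
$$

At $\xi_2=c$, they are $\frac13\sum|z_i|^2$ and $\frac14\left(\sum|z_i|^2+|\bar z|^2\right)$. This proves the bounds on $W^*W$.

For the energies, set $x_i=t_{i+1}+d_{i+1}$ and $y_i=t_{i-1}-d_{i-1}$, and define

$$
S=\sum_i|s_i-t_i|^2,\qquad Y=\sum_i\left(|d_i|^2+\tfrac12|z_i-\bar z|^2\right),
$$

$$
D=\sum_i\left(\tfrac14|x_i-y_i|^2+\tfrac13\left|\tfrac12(x_i+y_i)-z_i\right|^2\right).
$$

Equation (2) gives

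$$
\langle H_{\le2}\rangle_\psi=\tfrac13S+Y+D,\qquad
\langle H_{\le2}\rangle_{W\psi}=\tfrac3{16}S+\tfrac12Y+\tfrac34D+\tfrac38\sum_i|t_i-\bar t|^2 .
$$

Consequently,

$$
\langle H_{\le2}\rangle_\psi-\tfrac45\langle H_{\le2}\rangle_{W\psi}=\tfrac{11}{60}S+\tfrac3{10}\Big(2Y+\tfrac43D-\sum_i|t_i-\bar t|^2\Big).
$$

We decompose the last bracket into Fourier modes on $\mathbb Z_3$. It is nonnegative in the constant mode. In the other two modes, put $\omega=e^{\pm2\pi\mathrm i/3}$ and

$$
t_j=t\omega^j,\qquad d_j=\pm\mathrm i\sqrt3\,k\omega^j,\qquad z_j=z\omega^j .
$$

One third of the bracket is then

$$
6|k|^2+|z|^2+|t-k|^2+\tfrac19|t+3k+2z|^2-|t|^2=\tfrac19|t-6k+2z|^2+|2k+z|^2\ge0 .
$$

This proves (9).

## References

1. B. M. McCoy and T. T. Wu, Phys. Rev. D **18**, 1259 (1978).
2. I. Affleck, *Soliton confinement and the excitation spectrum of spin-Peierls antiferromagnets*, arXiv:cond-mat/9705127.
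3. E. S. Sørensen, I. Affleck, D. Augier and D. Poilblanc, arXiv:cond-mat/9805386.
4. G. S. Uhrig, F. Schönfeld, M. Laukamp and E. Dagotto, arXiv:cond-mat/9805245.
5. S. B. Rutkevich, arXiv:2207.12215.
6. F. Monti and A. Sütő, Phys. Lett. A **156**, 197 (1991); Helv. Phys. Acta **65**, 560 (1992).
7. T. Nakamura and K. Kubo, Phys. Rev. B **53**, 6393 (1996).
8. D. Sen, B. S. Shastry, R. E. Walstedt and R. Cava, Phys. Rev. B **53**, 6401 (1996).
9. Z. Hao *et al.*, arXiv:1107.2896.
10. N. Ranabhat, B. B. Le, S.-H. Lee and G.-W. Chern, arXiv:2608.26347.
11. T. Nakamura and S. Takada, Phys. Rev. B **55**, 14413 (1997); arXiv:cond-mat/9612066.
12. S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).
13. B. Nachtergaele, R. Sims and A. Young, arXiv:2010.15337.
14. T. Nakamura, Phys. Rev. B **57**, R3197 (1998); arXiv:cond-mat/9707019.
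15. T. Kennedy and H. Tasaki, Phys. Rev. B **45**, 304 (1992); S. Takada and K. Kubo, J. Phys. Soc. Jpn. **60**, 4026 (1991).
16. O. Blondel, Stochastic Process. Appl. **123**, 3430 (2013).
17. N. Pancotti, G. Giudice, J. I. Cirac, J. P. Garrahan and M. C. Bañuls, arXiv:1910.06616.
18. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Secs. XII.2 and XIII.12.
19. S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012), Secs. 2–4; B. Nachtergaele, R. Sims and A. Young, arXiv:1810.02428.
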